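\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\def\Ric{{\rm Ric}}
\def\tr{{\rm tr}\,}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\tw{\tilde\omega_t}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Optimal Scalar Curvature Convergence for K\"ahler-Ricci Flows over Minimal Manifolds of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and setup}

Let $X$ be a closed K\"ahler manifold of complex dimension $n\ge 2$ with $K_X$ nef and big. For any K\"ahler metric $\omega_0$, the flow
$$\frac{\partial\tw}{\partial t}=-\Ric(\tw)-\tw,\qquad \tilde\omega_0=\omega_0$$
exists for all time \cite{tz}. Z. Zhang \cite{zh} proved that its scalar curvature $R$ is bounded. Song and Tian \cite{st} extended this to semi-ample $K_X$, and in that setting Jian \cite{jian} proved convergence of $R$ away from the singular fibres. The strongest result we know is due to L. Zhang and Z.-L. Zhang \cite{zz}. They prove uniform convergence, and in our case
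$$-Ce^{-t}\le R+n\le \frac{C}{1+t}.$$
We find the exact rate.

\begin{theo}\label{main}
There is a constant $C$ such that $|R+n|\le Ce^{-t}$ on $X\times[0,\infty)$.
\end{theo}

The rate is optimal on every such $X$, by (\ref{mean}) below. The proof also controls the Ricci curvature. Let $\rho(x,t)$ be the largest $r\le1$ such that $|{\rm Rm}|\le r^{-2}$ on the ball $B(x,t,r)$ at time $t$.

\begin{theo}\label{ricci}
For every $0<a\le 1$,
$$|\Ric+\tw|\le C_a\bigl(e^{-t}\rho^{-2}\bigr)^a\qquad\text{and}\qquad \sup_X|\Ric|\le C_ae^{at}.$$
For all $2\le p<\infty$ and $0<q<2$, one has $\int_X|\Ric+\tw|^p\,\tw^n\le C_{p,q}e^{-qt}$.
\end{theo}

An $L^4$ bound for $\Ric$ was proved by Tian and Z.-L. Zhang \cite{tzl}. We do not obtain a uniform pointwise bound for $\Ric$; see Section 4.

There are two main steps. The first is an almost monotonicity formula for a primitive of the Ricci form, taken modulo exact forms. It rests on Yano's integral identity, and is a parabolic relative of the growth estimates on Ricci-flat cones in \cite{ct,hs}. The second is a doubling estimate for pluricanonical sections, uniform in the centre and the scale. It combines the three-annulus method of Donaldson and Sun \cite{ds} with an $L^2$ argument of the kind used by Guan and Zhou \cite{gz}. Peak sections on the canonical model were already applied to this problem in \cite{zz}.

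Fix $m$ such that $mK_X$ is base point free and is the sum of a very ample divisor and an effective divisor. A basis $s_i$ of $H^0(X,mK_X)$ defines the volume form $\Omega=(\sum|s_i|^2)^{1/m}$, and $\omega_\infty=-\Ric(\Omega)\ge0$ is $\frac1m$ times the pull-back of a Fubini-Study metric. Pluricanonical sections are measured using $\Omega$. Put $\theta=\omega_0-\omega_\infty$ and write
$$\tw=\omega_\infty+e^{-t}\theta+\ddb u,\qquad \frac{\partial u}{\partial t}=\log\frac{\tw^n}{\Omega}-u,\qquad u(0,\cdot)=0.$$
Traces, norms and $\Box=\frac{\partial}{\partial t}-\Delta$ refer to $\tw$. Set
$$v=\frac{\partial u}{\partial t}+u,\qquad \psi=e^t\frac{\partial u}{\partial t},\qquad \phi=\tr\omega_\infty,\qquad \alpha=e^t(\Ric+\tw).$$
Differentiating the equation gives
\begin{gather}
\Ric=-\omega_\infty-\ddb v,\qquad \Box v=\phi-n,\label{v}\\
\alpha=\theta-\ddb\psi,\qquad \Box\psi=-\tr\theta,\qquad \frac{\partial\psi}{\partial t}=e^t\frac{\partial v}{\partial t}=-e^t(R+n),\label{psi}\\
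\Box\bigl(e^t(R+n)\bigr)=e^t|\Ric+\tw|^2.\label{R}
\end{gather}
From \cite{zh} we have
\begin{equation}\label{known}
|v|+|\nabla v|+\phi+|R|\le C,\qquad R+n\ge-Ce^{-t}.
\end{equation}
In particular $\tw^n$ is uniformly comparable to $\Omega$. Volumes, and integrals with no measure displayed, are taken with respect to $\Omega$. Taking the trace of $\alpha$ gives
\begin{equation}\label{mean}
\int_X(R+n)\,\tw^n=ne^{-t}\,[\theta]\cdot[\tw]^{n-1}.
\end{equation}
So $\sup_X|R+n|\ge ce^{-t}$ for large $t$ whenever $[\theta]\cdot[\omega_\infty]^{n-1}\ne0$. This holds for all but one of the positive multiples of any given initial metric.

Off a proper subvariety, $v$ converges to the potential $\varphi$ of the singular K\"ahler-Einstein metric $\omega_{KE}=\omega_\infty+\ddb\varphi$, with $\omega_{KE}^n=e^\varphi\Omega$ \cite{tz}. The function $\varphi$ is continuous on $X$ (see \cite[Section 2.1]{ltz}). Define
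$$\varepsilon(t)=e^{-t}+\sup_{t'\ge0}\ \min\{1,e^{t'-t}\}\,\|v(t')-\varphi\|_{L^\infty}.$$
This function is bounded and non-increasing, $e^t\varepsilon(t)\ge1$ is non-decreasing, and $\|v(t)-\varphi\|_{L^\infty}\le\varepsilon(t)$.

The positive constants $c,C$ depend only on $X$, $\omega_0$ and any indicated parameters, and may change from line to line. Bounded time intervals cause no difficulty, so we take $t\ge3$.

\section{Available tools}

For a fixed $t$ and $0\le\tau\le\frac14$, put $t_\tau=t+\log(1-\tau)$, and let $g_\tau$ be the Riemannian metric of $2(1-\tau)\tilde\omega_{t_\tau}$. This is a Ricci flow in the time variable $-\tau$, and its heat operator is $(1-\tau)^{-1}\Box$. Its conjugate heat kernel based at $(x,t)$ is written
$$d\nu_\tau=K_\tau(x,\cdot)\,dV_{g_\tau}=(4\pi\tau)^{-n}e^{-f}dV_{g_\tau}.$$
We write $\nu_\tau(w)=\int w\,d\nu_\tau$, with $w$ evaluated at time $t_\tau$. Let $\mathcal N(\tau)=\nu_\tau(f)-n$ be the Nash entropy, and let $E=\Ric+\nabla^2f-\frac1{2\tau}g_\tau$.

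\medskip
\noindent{\bf (A) Entropy.} The diameter of $\tw$ is bounded \cite{wang}. Perelman's $\mu$-entropy at scales at most $1$ is uniformly bounded below, and the Sobolev constant is uniformly bounded \cite[Theorem 1.2]{zz}. Balls of radius $r\le1$ therefore have volume comparable to $r^{2n}$ (see \cite{bz}). By Moser iteration, if $w\ge0$ and $\Delta w\ge-Cw$, then
\begin{equation}\label{moser}
\sup_{B(x,t,r)}w\le Cr^{-2n}\int_{B(x,t,2r)}w\qquad(r\le1).
\end{equation}
By \cite{per} and \cite[Section 5]{bam-heat}, $\mathcal N$ is non-increasing with values in $[-C,0]$, and
\begin{equation}\label{entropy}
\int_0^{1/4}\tau\,\nu_\tau(|E|^2)\,d\tau\le C,\qquad \tau\,\nu_\tau(|\nabla f|^2)\le C.
\end{equation}
The logarithmic Sobolev inequality of \cite{hn} states that
\begin{equation}\label{lsi}
\nu_\tau(w^2\log w^2)\le4\tau\,\nu_\tau(|\nabla w|^2)\qquad\text{if }\nu_\tau(w^2)=1.
\end{equation}

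\noindent{\bf (B) Bounded scalar curvature.} We use three results of Bamler and Q. S. Zhang \cite[Theorems 1.3--1.5]{bz}. First, with $d$ the distance from $x$ to $z$ at either of the times $t$, $t_\tau$,
\begin{equation}\label{gauss}
K_\tau(x,z)\ge c\tau^{-n}e^{-Cd^2/\tau},\qquad K_\tau(x,z)+\sqrt\tau\,|\nabla_xK_\tau(x,z)|\le C\tau^{-n}e^{-cd^2/\tau}.
\end{equation}
Second, for $r\le c$ there is a cut-off function $0\le\chi\le1$ on $X\times[t-c^2r^2,t]$, supported in $B(x,t,r)$, with $\chi\ge c$ on $B(x,t,cr)$ and $|\nabla\chi|^2+|\partial_t\chi|+|\Delta\chi|\le Cr^{-2}$. Third, with $\rho=\rho(x,t)$, one has $|{\rm Rm}|\le C\rho^{-2}$ on $B(x,t,c\rho)\times[t-c^2\rho^2,t]$.

Comparing the two bounds in (\ref{gauss}) shows that $B(x,t,r)\subset B(x,t_\tau,Cr)$ for $r\ge\sqrt\tau$. They also allow us to fix $A\ge2$ so large that
\begin{equation}\label{compare}
K_{\tau'}(y,z)\le C(L)\,e^{-d_t(x,z)^2/\tau}K_\tau(x,z)
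\end{equation}
whenever $\tau'\in\{\tau/A,\tau/A^2\}$ and $d_t(x,y)\le L\sqrt\tau$.

Bamler \cite[Theorem 1.7]{bam-scal} proved that $\int_{B(x,t,r)}\rho^{-p}\le C_pr^{2n-p}$ for $0<p<4$. Together with (\ref{gauss}) this gives
\begin{equation}\label{rho}
\nu_\tau(\rho^{-3})\le C\tau^{-3/2}.
\end{equation}

\noindent{\bf (C) Bergman kernels.} By Lee, Tosatti and J. Zhang \cite[Theorem 3.2]{ltz}, there is a multiple $\ell$ of $m$ with the following property. If $k\in\ell\mathbb N$ and $\sigma_i$ is a basis of $H^0(X,kK_X)$ which is orthonormal for $k^n\int|\sigma|^2e^{-k\varphi}\omega_{KE}^n$, then
\begin{equation}\label{bergman}
C^{-1}\le\sum_i|\sigma_i|^2e^{-k\varphi}\le C.
\end{equation}

\noindent{\bf (D) Cones.} Suppose that $\tau_i\to0$, and that the Nash entropies based at $(x_i,t_i)$ satisfy $\mathcal N(\lambda\tau_i)\to W$ for every $\lambda>0$. Rescale the flows by $\tau_i^{-1}$, so that their scalar curvatures tend to zero. By Bamler \cite[Theorems 2.5, 2.18]{bam-str}, a subsequence converges to the static flow on a Ricci-flat K\"ahler cone $\mathcal C$. The convergence is smooth on $\mathcal C_{\rm reg}\times(-\infty,0)$. The measures $\nu_\tau$ converge there to the probability measures $e^{-W}(4\pi\tau)^{-n}e^{-r^2/4\tau}dV$, so $e^W$ is the volume density of $\mathcal C$.

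By Hallgren and J. Zhang \cite[Theorem B]{hz}, $\mathcal C$ is a Ricci-flat K\"ahler cone on a normal affine variety with log terminal singularities, with smooth locus $\mathcal C_{\rm reg}$. For such a cone, the degrees of homogeneous holomorphic functions are algebraic numbers \cite[Appendix]{ds}, and $n^ne^W$ is the normalized volume of the vertex \cite{hs,lx}. By Xu and Zhuang \cite{xz}, normalized volumes of $n$-dimensional log terminal singularities accumulate only at zero. Since $W\in[-C,0]$, \emph{the set $\mathcal D$ of all possible values of $W$ is finite.}

\section{The estimates}

\subsection{Ricci curvature across scales}

\begin{prop}\label{scales}
For every base point $(x,t)$, every $0<a\le1$ and $0<\tau_1\le\tau_2\le\frac14$,
$$\frac1{\tau_1}\int_0^{\tau_1}\nu_\tau(|\Ric|^2)\,d\tau\le C_a\Bigl(\frac{\tau_2}{\tau_1}\Bigr)^a\Bigl(1+\sup_{\tau_2\le\tau\le1/4}\nu_\tau(|\Ric|^2)\Bigr).$$
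\end{prop}

\begin{proof}
In this proof we use the metric $g_\tau$, and $\|\cdot\|$ is the norm of $L^2(\nu_\tau)$. Let $\gamma=Jdv+dw$, where the function $w$ minimizes $\|\gamma\|$. Then $\gamma$ is smooth in space and in $\tau>0$, and
$${\rm div}_f\gamma:={\rm div}\,\gamma-\gamma(\nabla f)=0.$$
By (\ref{v}), $d\gamma$ is a constant multiple of $\Ric+\omega_\infty$, and $|\omega_\infty|\le C$. We normalize $(d\gamma)_{ij}=\nabla_i\gamma_j-\nabla_j\gamma_i$. Put
$$N=\|\gamma\|^2,\qquad h=N/\tau,\qquad q=2\tau\|\nabla\gamma\|^2/N.$$
The quantity $q$ is only used where $N>0$. By (\ref{known}), $h(\frac14)\le C$.

The function $S=(\phi-n)/(1-\tau)$ is bounded. Since $J$ is parallel and commutes with $\Ric$, equation (\ref{v}) gives
$$-\partial_\tau\gamma=\Delta\gamma-\Ric(\gamma)+JdS+dw'$$
for some function $w'$. In the evolution of $|\gamma|^2$ the Ricci term cancels against the variation of the metric. Also $dw'$ is orthogonal to $\gamma$. Hence
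$$N'=2\|\nabla\gamma\|^2-2\nu_\tau\bigl(\langle JdS,\gamma\rangle\bigr).$$
Integrating the last term by parts and using (\ref{entropy}), we get
\begin{equation}\label{Nprime}
N'\ge2\|\nabla\gamma\|^2-C\|\nabla\gamma\|-C\sqrt h.
\end{equation}
So for each $0<\beta\le\frac14$ there is $H=H(\beta)\ge1$ such that
\begin{equation}\label{hprime}
\tau h'/h\ge(1-\beta)q-1-\beta\qquad\text{wherever }h\ge H.
\end{equation}

Next we bound $q$ from below. Commuting derivatives and using ${\rm div}_f\gamma=0$ gives Yano's identity: for every Lipschitz $1$-form $\eta$,
\begin{equation}\label{yano}
\nu_\tau\bigl((\Ric+\nabla^2f)(\gamma,\eta)\bigr)=-\nu_\tau(\nabla_i\gamma_j\nabla_j\eta_i).
\end{equation}
Let $y=|\gamma|/\sqrt N$ and take $\eta=\min\{1,L/y\}\gamma$, with $L>1$. This is the nearest point projection of $\gamma$ to a ball, so $|\nabla\eta|\le|\nabla\gamma|$ and $\langle\nabla\gamma,\nabla\eta\rangle\ge0$ almost everywhere. The right side of (\ref{yano}) is therefore at most $\|\nabla\gamma\|^2$. It is also at most $\|d\gamma\|\,\|\nabla\gamma\|$, because
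$$-\nabla_i\gamma_j\nabla_j\eta_i=(d\gamma)_{ji}\nabla_j\eta_i-\langle\nabla\gamma,\nabla\eta\rangle.$$
By (\ref{lsi}), $\int_{\{y>L\}}y^2d\nu_\tau\le(2q+1)/(2\log L)$. Since $|\eta|\le L\sqrt N$, the left side of (\ref{yano}) is at least
$$\frac N{2\tau}\Bigl(1-\frac{2q+1}{2\log L}-2L\tau\|E\|\Bigr).$$
Take $\log L=7/\beta$, and call $\tau$ exceptional if $\tau\|E\|>\beta/(4L)$. By (\ref{entropy}), the exceptional set has $d\tau/\tau$-measure at most $C(\beta)$. At any other $\tau$ we have shown that
\begin{equation}\label{dich}
\text{either}\quad q>3,\qquad\text{or}\quad q\ge1-\beta\ \text{ and }\ h\le11\|d\gamma\|^2.
\end{equation}

By (\ref{hprime}) and (\ref{dich}), the derivative of $\log\max\{h,H\}$ with respect to $\log\tau$ is at least $-2$ on the exceptional set and at least $-3\beta$ elsewhere. Taking $\beta=a/4$, we obtain
\begin{equation}\label{growth}
1+h(\tau)\le C_a(\tau'/\tau)^a\bigl(1+h(\tau')\bigr)\qquad(\tau\le\tau').
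\end{equation}
Now take $\beta=\frac14$ and $B=\sup_{[\tau_2,1/4]}\|d\gamma\|^2$. On $[\tau_2,\frac14]$, the derivative of $\log\max\{h,H,11B\}$ is non-negative off the exceptional set. Hence $h(\tau_2)\le C(1+B)$.

Finally, (\ref{Nprime}) gives $\|d\gamma\|^2\le4N'+C(1+\sqrt h)$. Integrating and using (\ref{growth}) with $a=1$,
$$\int_0^{\tau_1}\|d\gamma\|^2d\tau\le C\tau_1\bigl(1+h(\tau_1)\bigr).$$
One more application of (\ref{growth}) finishes the proof.
\end{proof}

This becomes a pointwise estimate at the scale $\rho=\rho(x,t)$. Take the cut-off function in (B) at a scale $c\rho$, and multiply it by a linear function of time which vanishes initially. For the resulting $\chi$, the evolution equation of $\Ric$ gives $\Box(\chi^2|\Ric|^2)\le C\rho^{-2}|\Ric|^2$. Therefore
\begin{equation}\label{point}
|\Ric|^2(x,t)\le C\rho^{-2}\int_0^{c\rho^2}\nu_\tau(|\Ric|^2)\,d\tau.
\end{equation}

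\subsection{Schwarz estimate and local integrability}

Call $\tau$ \emph{admissible} at time $t$ if $\min\{\varepsilon(t),\frac14\}\le\tau\le\frac14$.

\begin{lemm}\label{domain}
If $r^2$ is admissible, there is a domain $D$ with
$$B(x,t,cr)\subset D\subset B(x,t,Cr)$$
which carries a smooth plurisubharmonic exhaustion function and a volume form $\Omega_0$ satisfying $\Ric(\Omega_0)=0$ and $C^{-1}\Omega\le\Omega_0\le C\Omega$.
\end{lemm}

\begin{proof}
Let $k=\ell\lceil r^{-2}\rceil$, and choose the basis in (C) so that $\sigma_i(x)=0$ for $i\ge1$. Put $\varphi_k=\frac1k\log\sum|\sigma_i|^2$. Then $\omega_\infty+\ddb\varphi_k$ is the pull-back of $\frac1k\omega_{FS}$, a metric whose bisectional curvature is at most $Ck$. Let $\phi_k$ be its trace. As in \cite{zh,st},
$$\Box\log\phi_k\le C_1k\phi_k+1,\qquad \Box(v-\varphi_k)=\phi_k-n.$$
By admissibility and (\ref{bergman}), $k|v-\varphi_k|\le C$ for times $t'\in[t-\frac1k,t]$. On this interval apply the maximum principle to
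$$\log\bigl((1+k(t'-t))\phi_k\bigr)-(C_1+1)k(v-\varphi_k).$$
It gives $\phi_k\le C$ at time $t$. Consequently $\zeta=|\sigma_0|^2/\sum|\sigma_i|^2$ satisfies $\zeta(x)=1$ and $|\nabla\zeta|\le C/r$.

Let $D$ be the component of $\{\zeta>\frac12\}$ containing $x$. It contains $B(x,t,cr)$, and $\zeta>\frac14$ on its $cr$-neighbourhood. By (\ref{bergman}) and the normalization of $\sigma_0$, the set $\{\zeta>\frac14\}$ has volume at most $Cr^{2n}$. So $D$ contains only a bounded number of $cr$-separated points. Being connected, it lies in $B(x,t,Cr)$.

The function $\zeta^{-1}=\sum|\sigma_i/\sigma_0|^2$ is plurisubharmonic, so $(2-\zeta^{-1})^{-1}$ is the required exhaustion. By (\ref{bergman}) we may take $\Omega_0=|\sigma_0|^{2/k}\Omega$.
\end{proof}

Fix a non-zero $F\in H^0(X,mK_X)$, on which constants may now depend, and put $I(\tau)=\nu_\tau(|F|^2)$. Since $\phi\le C$, we have $\Delta\log|F|^2\ge-C$ and $\Delta|F|^2\ge-C|F|^2$. Thus $I'\ge-CI$. Moreover, (\ref{moser}) and (\ref{gauss}) give
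\begin{equation}\label{sup}
\sup_{B(x,t,L\sqrt\tau)}|F|^2\le C(L)\,I(\tau).
\end{equation}

\begin{lemm}\label{skoda}
Suppose that $\tau$ is admissible and $I(\tau)\le e^dI(\tau/A)$. Then
\begin{equation}\label{bmo}
r^{-2n}\int_{B(x,t,r)}\Bigl|\log\frac{|F|^2}{I(\tau)}\Bigr|\le C(d)\log\frac{\sqrt\tau}r\qquad\text{for }0<r\le c\sqrt\tau,
\end{equation}
and $I(\tau')\ge(\tau'/\tau)^{C(d)}I(\tau)$ for $\tau'\le\tau/A$.
\end{lemm}

\begin{proof}
Rescale $F$ so that $I(\tau)=1$. By (\ref{compare}), the part of $I(\tau/A)$ coming from outside $B(x,t,L\sqrt\tau)$ is at most $Ce^{-L^2}$. Hence there is $y$ with $d_t(x,y)\le C(d)\sqrt\tau$ and $|F(y)|^2\ge\frac12e^{-d}$.

Let $\nu^y$ be the measure $\nu_{\tau/A}$ based at $(y,t)$. Since $\Box\log|F|^2\le C$, we have $\nu^y(\log|F|^2)\ge-C(d)$. By (\ref{compare}), $\nu^y(|F|^2)\le C(d)$. So $\nu^y(|\log|F|^2|)\le C(d)$. Let $D$ be the domain of Lemma \ref{domain} at the scale $\sqrt\tau$. The lower bound in (\ref{gauss}) now gives $\int_D|\log|F|^2|\le C(d)\tau^n$.

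For a small $b>0$ put
$$z=b\bigl(\log|F|^2_{\Omega_0}-C\bigr),$$
where $F$ is measured using $\Omega_0$, and $C$ is chosen by (\ref{sup}) so that $z\le0$ on $D$. Then $z$ is plurisubharmonic, and $\{z<-1\}$ has volume at most $C(d)b\tau^n$.

Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Removing the zero set of $F$ and an ample divisor makes $D$ Stein. The weight $z+e^z$ satisfies $\ddb(z+e^z)\ge e^z\sqrt{-1}\partial z\wedge\bar\partial z$, and $\Ric(\Omega_0)=0$. So H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{dem} gives a function $\xi$ with $\bar\partial\xi=\bar\partial(\kappa(z))$ and
$$\int_D|\xi|^2e^{-z-e^z}\Omega_0\le\int_D\kappa'(z)^2e^{-2z-e^z}\Omega_0\le C(d)b\tau^n.$$
The holomorphic function $G=\kappa(z)-\xi$ is square integrable, so it extends to $D$. It satisfies
$$\int_D|G-1|^2\le C(d)b\tau^n,\qquad \int_D|G|^2e^{-z}\le C(d)\tau^n.$$
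Fix $b=b(d)$ so small that (\ref{moser}) gives $|G|\ge\frac12$ on $B(x,t,c\sqrt\tau)$. The integral of $e^{-z}$ over this ball is then at most $C(d)\tau^n$. Jensen's inequality on $B(x,t,r)$ yields (\ref{bmo}). The last assertion follows from (\ref{bmo}) with $r=c\sqrt{\tau'}$, Jensen's inequality and the lower bound in (\ref{gauss}).
\end{proof}

\subsection{Doubling estimate}

From now on let $\tau_j=\frac14A^{-j}$, and put $d_j=\log\bigl(I(\tau_j)/I(\tau_{j+1})\bigr)$. We have $d_j\ge-C$. Also $d_0\le C$, by (\ref{gauss}) and the diameter bound. Call $j$ \emph{$\delta$-good} if $\tau_j\le\delta/4$ and $\mathcal N(\delta\tau_j)-\mathcal N(\tau_j/\delta)\le\delta$.

\begin{lemm}\label{three}
If $d/\log A$ is transcendental, there is $\delta>0$, independent of $(x,t)$, such that $d_j\le d$ implies $d_{j+1}\le d$ for every $\delta$-good $j$.
\end{lemm}

\begin{proof}
Otherwise there are counterexamples based at $(x_i,t_i)$ with $\delta_i\to0$. Rescale so that the scale in question is $1$ and $I(1)=1$, and pass to a limit cone $\mathcal C$ as in (D).

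Choose a unit linear combination $F_i$ of the $s_l$ with $|F_i(x_i)|=1$. Since $\phi\le C$, we have $|F_i|\to1$ uniformly at bounded rescaled distance from $x_i$. By (\ref{sup}), a subsequence of the functions $F/F_i$ converges on the regular part to a time-independent holomorphic function $G$. It extends to $\mathcal C$ by normality.

Let $I_\infty(\tau)=\nu_\tau(|G|^2)$. Fatou's lemma gives $I_\infty(1)\le1$. At $\tau=A^{-1}$ and $\tau=A^{-2}$ we have $I\to I_\infty$: the tails are uniformly small by (\ref{compare}), the integrand is bounded on bounded sets by (\ref{sup}), and the regular part has full measure. Thus $G\ne0$ and
$$I_\infty(1)\le e^dI_\infty(A^{-1}),\qquad I_\infty(A^{-2})\le e^{-d}I_\infty(A^{-1}).$$
Expanding $G$ into homogeneous parts gives $I_\infty(\tau)=\sum a_\lambda\tau^\lambda$, with $a_\lambda\ge0$ and $\lambda$ algebraic. The two inequalities force equality in the Cauchy-Schwarz inequality $I_\infty(A^{-1})^2\le I_\infty(1)I_\infty(A^{-2})$. So only one $\lambda$ occurs, and $A^\lambda=e^d$. This is a contradiction.
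\end{proof}

\begin{prop}\label{doubling}
There is $C$, independent of $(x,t)$, such that $d_j\le C$ whenever $\tau_j$ is admissible.
\end{prop}

\begin{proof}
Suppose not. Take base points $(x_i,t_i)$, with last admissible indices $J_i$, such that $\max_{j\le J_i}d^i_j\to\infty$. Call a sequence $j_i\le J_i$ \emph{controlled} if $\max_{j\le j_i}d^i_j$ is bounded in $i$. The sequence $j_i=0$ is controlled.

Given a controlled sequence, pass to a subsequence so that the limits
$$W_l=\lim_{i\to\infty}\mathcal N^i(\tau_{j_i+l})$$
exist for all $l\ge0$. They are non-decreasing in $l$. Their limit $W$ belongs to $\mathcal D$, as one sees by using the scales $\tau_{j_i+l_i}$ with $l_i\to\infty$ slowly. We will produce a controlled sequence with a strictly larger $W$. Since $\mathcal D$ is finite, this gives a contradiction.

By Lemma \ref{skoda} there is $C_2$ with
\begin{equation}\label{average}
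d^i_{j_i}+\dots+d^i_{j_i+l-1}\le C_2l\qquad\text{for all }i\text{ and }l\ge1.
\end{equation}
As $d^i_j\ge-C$, there is $d$ with the following property: for all $i$ and $l\ge1$, some $j\in[j_i+l,j_i+2l)$ has $d^i_j\le d$. Increase $d$ so that $d/\log A$ is transcendental, and let $\delta$ be given by Lemma \ref{three}. Choose $p$ with $A^{-p}\le\delta$, and then $l>p$ with $W_{l-p}>W-\delta/2$.

Let $j_i'\le\infty$ be the first index $j\ge j_i+2l$ with $\mathcal N^i(\tau_{j+p})>W+\delta/2$. For large $i$, every $j\in[j_i+l,j_i')$ is $\delta$-good. By Lemma \ref{three}, $d^i_j\le d$ for $j_i+2l\le j\le j_i'$. The terms with $j<j_i+2l$ are bounded, by (\ref{average}) and the assumption on $j_i$. Hence $j_i'<J_i$ for large $i$, and $j_i'$ is controlled. Its value of $W$ is larger by at least $\delta/2$.
\end{proof}

\subsection{Ricci curvature at the curvature scale}

Put $M(r)=1+\log_+(\varepsilon(t)/r^2)$. This changes by at most a bounded factor when $t$ changes by at most $1$.

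\begin{prop}\label{alpha}
At every point $(x,t)$,
$$|\Ric+\tw|\le Ce^{-t}\rho^{-2}M(\rho).$$
\end{prop}

\begin{proof}
We first show that for all $r>0$,
\begin{equation}\label{morrey}
\int_{B(x,t,r)}\tr\omega_0\le CM(r)r^{2n-2}.
\end{equation}
For $r\ge c$ this holds because $\int_X\omega_0\wedge\tw^{n-1}\le C$. By the choice of $m$, there are finitely many $F_i\in H^0(X,mK_X)$ such that $U=\sum|F_i|^2$ satisfies
$$m\omega_\infty+\ddb\log U\ge c\,\omega_0$$
as currents. For small $r$, take the last admissible $\tau_j$ with $r\le c\sqrt{\tau_j}$, and apply Proposition \ref{doubling} and (\ref{bmo}) to each $F_i$. We obtain a number $\lambda$ with $\int_{B(x,t,r)}|\log U-\lambda|\le CM(r)r^{2n}$. For the cut-off function $\chi$ in (B),
$$c\int\chi\,\tr\omega_0\ \tw^n\le\int\bigl(m\phi\chi+(\log U-\lambda)\Delta\chi\bigr)\tw^n\le CM(r)r^{2n-2}.$$
This proves (\ref{morrey}). Note that $|\theta|\le C\,\tr\omega_0$.

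Next we show that for $r\le1$,
\begin{equation}\label{grad}
\int_{B(x,t,r)}|\nabla\psi|\le CM(r)r^{2n-1}.
\end{equation}
We use Duhamel's formula for $\Box\psi=-\tr\theta$, whose right side is uniformly bounded in $L^1$. Divide the past into time steps of length $\log\frac43$. The heat kernel for one step lies between two positive constants. So the contribution of the source during one step is bounded in $L^1$, is bounded in $L^\infty$ a step later, and from then on has geometrically decaying oscillation. Summing these contributions shows that $\psi$ at time $t_{1/4}$ is, up to an additive constant, bounded in $L^1$. By (\ref{gauss}), its heat evolution has bounded gradient at time $t$.

It remains to treat the source at the times $t_\tau$, $0<\tau\le\frac14$. Put $\bar r=\max\{r,\sqrt\tau\}$. By (\ref{gauss}),
$$\int_{B(x,t,r)}|\nabla_yK_\tau(y,z)|\,\Omega(y)\le C\tau^{-1/2}(r/\bar r)^{2n}e^{-c\,d_t(x,z)^2/\bar r^2}.$$
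Integrate against $|\tr\theta|(z,t_\tau)$, and use (\ref{morrey}) on the balls of radii $2^i\bar r$. The result is at most $CM(r)r^{2n}\tau^{-1/2}\bar r^{-2}$. Integration in $\tau$ gives (\ref{grad}).

By (\ref{psi}), the closed $(1,1)$-form $\alpha$ satisfies $\partial_t\alpha=\ddb\,\tr\alpha$, which is the Hodge heat equation. By (B) and Shi's estimates, after rescaling by $\rho^{-2}$ the flow has bounded geometry of all orders on a backward parabolic neighbourhood of $(x,t)$ of definite size. Interior parabolic estimates bound $\alpha(x,t)$ by any negative Sobolev norm of $\alpha$ on that neighbourhood. Since $\alpha=\theta-\ddb\psi$, this gives
$$|\alpha|(x,t)\le C\sup_{t-c^2\rho^2\le t'\le t}\ \rho^{-2n}\int_{B(x,t,c\rho)}\bigl(|\theta|+\rho^{-1}|\nabla\psi|\bigr)(\cdot,t').$$
By (\ref{morrey}) and (\ref{grad}), the right side is at most $CM(\rho)\rho^{-2}$.
\end{proof}

\subsection{Proof of the theorems}

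Put
$$s(t)=\varepsilon(t)^{1/4}e^{-3t/4},\qquad Z=s/\rho^2.$$
Then $s$ is non-increasing, and $e^ts\ge1$ is non-decreasing. Fix $T_0\ge3$ with $s(T_0)\le\frac14$. Since $M(\rho)\le C(e^t\varepsilon)^{1/4}\max\{1,Z\}^{1/4}$, Proposition \ref{alpha} gives
\begin{equation}\label{first}
|\Ric+\tw|\le CZ\max\{1,Z\}^{1/4}.
\end{equation}

For $T>T_0$, let $\Lambda$ be $1$ plus the supremum of $\nu_\tau(|\Ric|^2)$ over all base points $(x,t)$ with $T_0\le t\le T$, and all $\tau\in[s(t),\frac14]$. This number is finite. By (\ref{point}) and Proposition \ref{scales} with $\tau_2=s(t)$, we have for $T_0\le t\le T$
\begin{equation}\label{second}
|\Ric+\tw|^2\le C_a\Lambda Z^a\qquad\text{wherever }Z\ge1.
\end{equation}
Where $Z\ge1$, multiply (\ref{first}) by the square root of (\ref{second}) with $a=\frac12$. Where $Z\le1$, square (\ref{first}). In both cases
$$|\Ric+\tw|^2\le C\Lambda^{1/2}Z^{3/2},$$
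and this is trivially true for $t\le T_0$. By (\ref{rho}),
\begin{equation}\label{decay}
\nu_\tau(|\Ric+\tilde\omega|^2)\le C\Lambda^{1/2}\bigl(s(t)/\tau\bigr)^{3/2}.
\end{equation}
Hence $\Lambda\le C+C\Lambda^{1/2}$, so $\Lambda\le C$ independently of $T$.

Now use Proposition \ref{scales} with $\tau_1=\tau_2=s(t)$ on $[0,s(t)]$, and (\ref{decay}) on $[s(t),\frac14]$. We find
$$\int_0^{1/4}\nu_\tau(|\Ric+\tilde\omega|^2)\,d\tau\le Cs(t).$$
The function $Q=e^t(R+n)$ is bounded in $L^1$, by (\ref{known}) and (\ref{mean}). So $\nu_{1/4}(Q)\le C$, and Duhamel's formula for (\ref{R}) gives $Q\le C+Ce^ts(t)$. Together with (\ref{known}),
\begin{equation}\label{almost}
|R+n|\le Cs(t)\qquad\text{for all }t\ge0.
\end{equation}
On a dense subset of $X$ we have $v(t)-\varphi=\int_t^\infty(R+n)\,dt'$. Thus $\|v(t)-\varphi\|_{L^\infty}\le Cs(t)$. By the definition of $\varepsilon$ and the two monotonicity properties of $s$,
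$$\varepsilon(t)\le Cs(t)=C\varepsilon(t)^{1/4}e^{-3t/4}.$$
Therefore $\varepsilon\le Ce^{-t}$ and $s\le Ce^{-t}$. Now (\ref{almost}) proves Theorem \ref{main}.

\medskip
The first estimate of Theorem \ref{ricci} follows from (\ref{first}) where $Z\le1$, and from (\ref{second}) where $Z\ge1$. Taking $a=q/p$ and using $\int_X\rho^{-2q}\le C_q$ gives the integral estimate.

For the remaining estimate we bound $\rho$ from below. A similar step appears for finite time flows in \cite{js}. Theorem \ref{main} and (\ref{psi}) give $|\psi|\le Ct$. We have
$$\Box\log\tr\omega_0\le C_3\,\tr\omega_0+1,\qquad \Box\psi\le-\tr\omega_0+C.$$
So $\log\tr\omega_0+C_3\psi-Ct$ is a subsolution for large $C$, and $\tr\omega_0\le e^{C(1+t)}$. With the volume form bound, this gives
$$e^{-C(1+t)}\omega_0\le\tw\le e^{C(1+t)}\omega_0.$$
Sherman and Weinkove \cite[Theorem 1.1]{sw} show that if $P^{-1}\omega_0\le\tw\le P\omega_0$ on a unit time interval, then at the end of the interval $|{\rm Rm}|$ is at most a constant times a fixed power of $P$. Hence $\rho\ge e^{-C(1+t)}$. Since $a$ is arbitrary in the first estimate, Theorem \ref{ricci} is proved. \qed

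\section{Remarks}

The results on cones in (D) are used only for Proposition \ref{doubling}. If $\varepsilon$ is replaced by a large constant, then only $\tau_0$ is admissible and that proposition is trivial. The argument up to (\ref{almost}) then gives $|R+n|\le Ce^{-3t/4}$ without (D).

When $K_X$ is not ample, $\Ric+\tw$ does not tend to zero uniformly. Indeed, on a curve $\Gamma$ with $K_X\cdot\Gamma=0$ one has $\int_\Gamma(\Ric+\tw)=\int_\Gamma\tw$. So the convergence in Theorem \ref{ricci} cannot be extended to $p=\infty$.

Whether $\Ric$ is always uniformly bounded is not settled here. Theorem \ref{ricci} shows that it is bounded if $|{\rm Rm}|\le Ce^t$. The loss in general comes from Proposition \ref{scales}: the entropy makes $\tau\|E\|$ square integrable with respect to $d\tau/\tau$, whereas this quantity enters (\ref{yano}) to the first power. We also do not address the rate of convergence of $R$ when the Kodaira dimension is less than $n$.

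\end{document}
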